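# Symbolic powers of matroids, layer by layer: a short proof of the Mantero–Nguyen structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantero and Nguyen determined the minimal generators of all symbolic powers of the Stanley–Reisner ideal of a matroid. We give a short, self-contained proof of their theorem. It rests on one identity: the symbolic order of any monomial is the sum of the symbolic orders of its squarefree layers. We also give short proofs of their converse theorem and of their formula for the largest generator degree of the symbolic Rees algebra.

## 1. Introduction

Let $R=k[x_1,\dots,x_n]$, where $k$ is any field, and put $x_A=\prod_{i\in A}x_i$ for $A\subseteq[n]$. Write $G(L)$ for the set of minimal monomial generators of a monomial ideal $L$.

Let $\Delta$ be a simplicial complex on $[n]$, that is, a nonempty family of subsets (faces) closed under taking subsets. Its Stanley–Reisner ideal $I=(x_A:A\notin\Delta)$ has symbolic powers
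$$
I^{(\ell)}=\bigcap_{F\in\Delta}(x_i: i\notin F)^{\ell},\qquad \ell\ge1 .
$$
One usually intersects over the facets only; the other terms are redundant. The complex $\Delta$ is a *matroid* if it satisfies the following standard form of the augmentation axiom.

> **(M)** For each $A\subseteq[n]$, the inclusion-maximal faces contained in $A$ all have the same size $r(A)$.

A *tower of weight $\ell$* is a product $m_1\cdots m_s$ of squarefree monomials such that
$$
\operatorname{supp}m_1\supseteq\dots\supseteq\operatorname{supp}m_s,\qquad
m_j\in G(I^{(c_j)}),\qquad 1\le c_j\le\operatorname{ht}I,\qquad \sum_j c_j=\ell .
$$

**Theorem 1** (Mantero–Nguyen [MN, Theorems 1.2 and 3.7]). *If $\Delta$ is a matroid and $\ell\ge1$, then $G(I^{(\ell)})$ is exactly the set of towers of weight $\ell$.*

Loops and coloops are allowed. The theorem also applies to cover ideals, since the cover ideal of a matroid is the Stanley–Reisner ideal of its dual.

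### Previous proofs

The case of uniform matroids is due to Geramita, Harbourne and Migliore in height two [GHM], and to Mantero in every height [M]. The general proof in [MN] has three stages.

1. Matroids are shown to satisfy an auxiliary exchange property $(\star)$.
2. An induction on $\ell$ uses $(\star)$ to split one squarefree factor off a minimal generator. This shows that minimal generators are towers.
3. A second induction shows that towers are minimal generators. It applies stage 2 to a minimal generator dividing the tower, and treats two cases according to its support.

DiPasquale, Fouli, Kumar and Tohăneanu independently proved that minimal generators factor into squarefree minimal generators [DFKT, Proposition A.3]. They too split off one factor at a time. The 2026 sequel [MN2] quotes Theorem 1 from [MN]. I know of no other proof of the full statement.

### What is new

The contribution of this note is the proof in Section 2. Instead of decomposing a minimal generator recursively, we compute the symbolic order of *every* monomial from its layers (Lemma 2). We can then compare a monomial with its divisors layer by layer, and each inclusion in Theorem 1 becomes a one-line inequality. Property $(\star)$, both inductions on $\ell$ and the case distinction disappear, and neither inclusion depends on the other. The only fact used about matroids is the axiom (M), and it is used once.

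The idea behind Lemma 2 is classical. It is the greedy algorithm of Rado and Edmonds [R, E], written in terms of level sets as in [L]. Ardila and Klivans use the same idea to describe the Bergman fan [AK]. We prove the lemma in full, and Section 2 relies on none of these works.

## 2. The proof

### Order

For a monomial $m=x_1^{a_1}\cdots x_n^{a_n}$ and a face $F$, put
$$
d_F(m)=\sum_{i\notin F}a_i,\qquad \nu(m)=\min_{F\in\Delta}d_F(m).
$$
Thus $m\in I^{(\ell)}$ if and only if $\nu(m)\ge\ell$. We call $\nu(m)$ the *order* of $m$. Each $d_F$ is additive on products, so
$$
\nu(uw)\ge\nu(u)+\nu(w). \tag{1}
$$

Call $m$ *basic* if every proper divisor of $m$ has smaller order than $m$. Dividing by a variable lowers the order by at most one, so a minimal generator of $I^{(\ell)}$ has order exactly $\ell$. Hence
$$
m\in G(I^{(\ell)})\iff m\text{ is basic and }\nu(m)=\ell. \tag{2}
$$

### Layers

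The *layers* of $m$ are the squarefree monomials
$$
m_j=\prod_{i:\,a_i\ge j}x_i,\qquad j=1,2,\dots
$$
Their product is $m$. Almost all of them equal $1$, which is basic of order $0$. For example, $x^3y^3z$ has layers $xyz,\ xy,\ xy,\ 1,\ 1,\dots$

In any factorization of $m$ into squarefree monomials with weakly decreasing supports, $x_i$ divides exactly the first $a_i$ factors. So the factors are the layers, and (2) gives
$$
m\text{ is a tower of weight }\ell\iff\text{every }m_j\text{ is basic and }\sum_j\nu(m_j)=\ell. \tag{3}
$$
The bounds on $c_j=\nu(m_j)$ are automatic here: a basic layer $m_j\ne1$ satisfies $0=\nu(1)<\nu(m_j)\le\nu(x_1\cdots x_n)=\operatorname{ht}I$.

So far we have only restated the definitions. The matroid hypothesis enters in the next lemma.

**Lemma 2.** *If $\Delta$ is a matroid, then $\nu(m)=\sum_j\nu(m_j)$ for every monomial $m$.*

*Proof.* Write $m=m_1\cdots m_s$ and $A_j=\operatorname{supp}m_j$, so that $A_s\subseteq\dots\subseteq A_1$. Choose a maximal face in $A_s$, enlarge it to a maximal face in $A_{s-1}$, and so on, ending with a face $F$. By (M), no face has more elements in $A_j$ than $F$ has. Thus $F$ minimizes $d_F(m_j)=|A_j\setminus F|$ for all $j$ at once. It therefore also minimizes their sum $d_F(m)$, and the minimum is $\sum_j\nu(m_j)$. ∎

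**Proof of Theorem 1.** By (2), (3) and Lemma 2, it suffices to show that *$m$ is basic if and only if all its layers are basic.*

Suppose that all layers of $m$ are basic, and let $u$ be a proper divisor of $m$. Each layer $u_j$ divides $m_j$, and at least one does so properly. By Lemma 2,
$$
\nu(u)=\sum_j\nu(u_j)<\sum_j\nu(m_j)=\nu(m).
$$
So $m$ is basic.

Suppose that some layer $m_h$ is not basic, so it has a proper divisor $w$ with $\nu(w)\ge\nu(m_h)$. Then $u=w\prod_{j\ne h}m_j$ properly divides $m$. By (1) and Lemma 2,
$$
\nu(u)\ge\nu(w)+\sum_{j\ne h}\nu(m_j)\ge\nu(m).
$$
So $m$ is not basic. ∎

This completes the proof. Its last step is the observation in [MN, Remark 3.3]. The elementary fact that divisibility can be tested layer by layer is also recorded in [MN2, §2.3].

## 3. Complements

This section is not needed for Theorem 1. It recovers the other structural results of [MN] in the same language, using textbook facts about circuits and connectivity. A *circuit* is a minimal nonface.

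### The converse

**Proposition 3.** *Let $\Delta$ be any simplicial complex and let $\ell\ge2$. Suppose that, for every $m\in G(I^{(\ell)})$, all layers of $m$ other than $1$ lie in $I$. Then $\Delta$ is a matroid.*

*Proof.* By the circuit axioms [O, §1.1], it suffices to show that $F=(C\cup D)\setminus\{e\}$ is a nonface whenever $C\ne D$ are circuits and $e\in C\cap D$. Suppose that $F$ is a face.

As in [MN], choose $m\in G(I^{(\ell)})$ dividing $x_C^{\ell-1}x_D\in I^\ell$. The exponent of $x_e$ in $m$ equals $d_F(m)\ge\ell$, so $m_\ell\ne1$ and hence $m_\ell\in I$. But $m_\ell$ divides the $\ell$-th layer of $x_C^{\ell-1}x_D$, which is $x_{C\cap D}$. This is impossible, because $C\cap D$ is a face. ∎

The hypothesis holds whenever $G(I^{(\ell)})$ consists of towers. So matroids are characterized by the tower description of $G(I^{(\ell)})$ for all $\ell$, or equivalently for a single $\ell\ge2$. The towers of weight $2$ are the squares of the elements of $G(I)$ and the squarefree elements of $G(I^{(2)})$. Together these statements give [MN, Theorem 1.3].

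### Explicit generators

From now on $\Delta$ is a matroid. The definition of order gives
$$
\nu(x_A)=|A|-r(A), \tag{4}
$$
the *nullity* of $A$; compare [DFKT, Theorem 3.1].

**Corollary 4.** *The monomial $x_1^{a_1}\cdots x_n^{a_n}$ lies in $G(I^{(\ell)})$ if and only if each set $A_j=\{i:a_i\ge j\}$, $j\ge1$, is a (possibly empty) union of circuits and the nullities of the $A_j$ sum to $\ell$.*

*Proof.* Order is monotone under divisibility. So by (4), $x_A$ is basic exactly when $r(A\setminus\{i\})=r(A)$ for every $i\in A$. This says that every $i\in A$ lies in a circuit contained in $A$. Now apply Theorem 1 and (3). ∎

The squarefree case is the dual form of [MN, Proposition 3.22].

### The symbolic Rees algebra

A nonempty set $A$ is *connected* if it has no partition into nonempty sets $B,B'$ with $r(B)+r(B')=r(A)$. The maximal connected sets are the *components* of $\Delta$. Each component is either a union of circuits or a single coloop, which has nullity $0$ [O, Chapter 4].

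**Corollary 5.** *The minimal monomial generators of the $R$-algebra $\mathcal R=R\oplus\bigoplus_{\ell\ge1}I^{(\ell)}t^\ell$ are the elements $x_At^{|A|-r(A)}$, where $A$ is a connected union of circuits. If $I\ne0$, their largest $t$-degree is the largest nullity of a component of $\Delta$. In particular, it is at most $\operatorname{ht}I$.*

*Proof.* The minimal generators are the monomials $mt^\ell\in\mathcal R$ with $\ell\ge1$ that are not products of two monomials of $\mathcal R$ different from $1$. Such an element has $m\in G(I^{(\ell)})$, and Theorem 1 then forces $m$ to be squarefree. Thus $m=x_A$, where $A$ is a nonempty union of circuits of nullity $\ell$.

For such a set $A$, the element $x_At^\ell$ factors if and only if $A$ has a partition into nonempty sets $B,B'$ with $\nu(x_B)+\nu(x_{B'})\ge\nu(x_A)$. By (1) and (4), this means $r(B)+r(B')=r(A)$. This proves the first assertion.

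Finally, nullity is monotone, every connected set lies in a component, and every component of positive nullity gives a generator. This proves the degree formula. The nullity of $[n]$ is $\operatorname{ht}I$, which gives the bound. ∎

The degree formula is [MN, Theorem 4.7], stated there in dual form for cover ideals.
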